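\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Form}{Form}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
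\theoremstyle{definition}
\newtheorem{hyp}[lem]{Hypothesis}
\newtheorem{remk}{Remark}

\begin{document}

\title{Topological generation by arbitrary conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_1,\ldots,C_r$ be noncentral conjugacy classes of a simple algebraic group $G$, over an algebraically closed field that is not algebraic over a finite field. We prove that some tuple in $C_1\times\cdots\times C_r$ generates a Zariski dense subgroup if and only if finitely many inequalities on fixed point spaces hold, one for each class of maximal subgroups of maximal rank. For symplectic and orthogonal groups we obtain an explicit classification, valid for arbitrary classes in every characteristic. This removes the prime order hypothesis from the main theorem of Burness, Gerhardt and Guralnick, and it uncovers cases that are missing from that theorem. We also prove a conjecture of Burness on unipotent classes in exceptional groups.
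\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Throughout, $G$ is a simple algebraic group over an algebraically closed field $k$ of characteristic $p\geqs 0$, and $k$ is not algebraic over a finite field. Fix $r\geqs 2$ noncentral conjugacy classes $C_i=x_i^G$. For $y\in G^r$ write $G(y)$ for the Zariski closure of $\la y_1,\ldots,y_r\ra$, and put
\[
X=C_1\times\cdots\times C_r,\qquad \Delta=\{y\in X\,:\,G(y)=G\}.
\]
Our problem is to decide when $\Delta$ is nonempty. The answer does not depend on the isogeny type of $G$. By \cite[Theorem 2]{BGG1} it is unchanged if $k$ is enlarged, and $\Delta$ is dense in $X$ as soon as it is nonempty.

Suppose $G$ is classical, with natural module $V$ of dimension $n$. Let $d_i$ be the largest dimension of an eigenspace of $x_i$ on $V$ and let $e_i=\dim V^{x_i}$. An element is \emph{quadratic} if its minimal polynomial has degree $2$. The linear groups were settled in \cite[Theorem 1.1]{Ger} (and $\SL_2(k)$ in \cite[Theorem 4.5]{Ger}).

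\begin{theorem}[Gerhardt]\label{t:sl}
If $G=\SL_n(k)$ with $n\geqs 3$, then $\Delta$ is empty if and only if $\sum_i d_i>n(r-1)$, or $r=2$ and $x_1,x_2$ are quadratic.
\end{theorem}

For the other groups, the known results restrict the classes or their number. Burness, Gerhardt and Guralnick \cite[Theorem 4]{BGG2} treat symplectic and orthogonal groups when each $x_i$ has prime order modulo $Z(G)$. For exceptional groups they show that $\Delta$ is nonempty if $r\geqs 5$ \cite[Theorem 7]{BGG1}, and Burness \cite{B} handles unipotent classes of elements of order $p$. The main tool for exceptional groups is the inequality
\begin{equation}\label{e:fix}
\sum_{i=1}^r\dim\,(G/H)^{x_i}<(r-1)\dim G/H,
\end{equation}
where $\dim\emptyset=-\infty$. If it holds for every positive dimensional maximal subgroup $H$, then a general tuple in $X$ lies in no such subgroup \cite[Theorem 5]{BGG1}. Our first result shows that these inequalities are also necessary, and that only subgroups of maximal rank matter.

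\begin{theorem}\label{t:crit}
For any simple algebraic group $G$ and any noncentral classes $C_i$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\Delta$ is nonempty.
\item[{\rm (ii)}] The inequality \eqref{e:fix} holds for every maximal closed subgroup $H$ of $G$.
\item[{\rm (iii)}] The inequality \eqref{e:fix} holds for every maximal closed subgroup $H$ of $G$ that contains a maximal torus.
\end{itemize}
If these conditions hold, then $C_1\cdots C_r$ is dense in $G$ and $\dim X\geqs\dim G+\rk G$.
\end{theorem}

Our main result makes this explicit for the symplectic and orthogonal groups. As usual, we assume $p\ne 2$ if $G=\SO_n(k)$ with $n$ odd, since otherwise $G$ is isogenous to a symplectic group.

\begin{theorem}\label{t:main}
Let $G=\Sp_n(k)$ with $n\geqs 6$, or $G=\SO_n(k)$ with $n\geqs 7$ and $n\ne 8$. Let $C_1,\ldots,C_r$ be arbitrary noncentral classes. Then $\Delta$ is empty if and only if one of the following holds:
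\begin{itemize}
\item[{\rm (i)}] $\sum_i d_i>n(r-1)$.
\item[{\rm (ii)}] $r=2$ and $x_1,x_2$ are quadratic.
\item[{\rm (iii)}] $\sum_i\dim C_i<\dim G+\rk G$.
\item[{\rm (iv)}] $G=\Sp_n(k)$, $p=2$ and $\sum_i e_i\geqs n(r-1)$.
\item[{\rm (v)}] $G=\Sp_n(k)$ and $(x_1,\ldots,x_r)$ appears in Table \ref{tab}, up to ordering, conjugacy and signs.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{llll}\hline
n=2m & p & r & (x_1,\ldots,x_r)\\ \hline
m\geqs 4 \text{ even} & \text{any} & 3 & (\iota_m,\,\iota_m,\,\text{transvection})\\
m\geqs 4 \text{ even} & \text{any} & 2 & (\iota_m,\,\zeta)\\
m=3 & \ne 2 & 3 & (\iota_2,\,\iota_2,\,\iota_2)\\
m=4 & \ne 2 & 3 & (\iota_2,\,\iota_2,\,\iota_4)\\ \hline
\end{array}
\]
\caption{The special cases for $\Sp_n(k)$ in Theorem \ref{t:main}}\label{tab}
\end{table}

\begin{remk}\label{r:table}
Some comments on Theorem \ref{t:main} are in order. We write $B$ for the bilinear form on $V$, and $J_i$ for a unipotent Jordan block of size $i$.
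\begin{itemize}
\item[(a)] If $p\ne2$, then $\iota_s=(-I_s,I_{n-s})$. If $p=2$, then $\iota_s$ is an involution of type $a_s$ in the notation of \cite{AS}: it has $s$ Jordan blocks of size $2$, and $B(\iota_sv,v)=0$ for all $v\in V$.
\item[(b)] The element $\zeta$ interchanges the summands of an orthogonal decomposition $V=V_1\perp V_2$, and $\zeta^2$ acts on $V_1$ as a transvection. This determines its class. Its Jordan form is $(J_2,J_1^{m-2},-J_2,-J_1^{m-2})$ if $p\ne 2$, and $(J_4,J_2^{m-2})$ if $p=2$.
\item[(c)] The dimensions in (iii) are given by the explicit formula \eqref{e:dim}. Every case in Table \ref{tab} has $\dim X=\dim G+\rk G$.
\end{itemize}
\end{remk}

\begin{remk}\label{r:corr}
Theorem \ref{t:main} also amends \cite[Theorem 4]{BGG2}, on which our proof does not rely. (Statements and numbering refer to the arXiv version of \cite{BGG2}.) The last two rows of Table \ref{tab} are listed there, but the following cases are not, although the elements can be chosen of prime order.
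\begin{itemize}
\item[(a)] \emph{The first row of Table \ref{tab}.} Here emptiness can be checked by hand. Take $y\in X$, let $c=y_1y_2$ and let $v$ span the image of $y_3-1$. Let $V_1$ be the span of the vectors $c^jv$ and put $V_2=y_1V_1$. Each $g\in y_1\la c\ra$ is conjugate to $y_1$ or $y_2$, so $B(gv,v)=0$. Hence $V_1$ and $V_2$ are orthogonal. Now $y_1$ and $y_2$ interchange them, while $y_3$ preserves both, so $G(y)\ne G$.
\item[(b)] \emph{Some pairs satisfying (iii).} An example is $x_1=(\mu I_m,\mu^{-1}I_m)$ and $x_2=(I_2,\lambda I_{m-1},\lambda^{-1}I_{m-1})$ in $\SO_{2m}(k)$, with $\lambda^2,\mu^2\ne1$. Here $\dim X=\dim G+\rk G-2$.
\end{itemize}
\end{remk}

The remaining classical groups are isogenous to linear groups or to one of the groups in the next result. The module $V'=L(\omega_2)$ for $\Sp_4(k)$ is the $5$-dimensional orthogonal module if $p\ne2$, and the twist of $V$ by a graph automorphism if $p=2$. When conditions (i), (ii) and (iv) of Theorem \ref{t:main} are applied to another module, $n$, $d_i$ and $e_i$ refer to that module.

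\begin{theorem}\label{t:low}
Let $C_1,\ldots,C_r$ be arbitrary noncentral classes.
\begin{itemize}
\item[{\rm (a)}] If $G=\Spin_8(k)$, then $\Delta$ is empty if and only if {\rm (iii)} holds, or {\rm (i)} or {\rm (ii)} holds for one of the modules $L(\omega_1)$, $L(\omega_3)$, $L(\omega_4)$.
\item[{\rm (b)}] If $G=\Sp_4(k)$, then $\Delta$ is empty if and only if {\rm (i)} or {\rm (iv)} holds for $V$ or $V'$.
\end{itemize}
\end{theorem}

\begin{corol}\label{c:r}
If $r\geqs 3$, then condition {\rm (iii)} can be omitted from Theorems \ref{t:main} and \ref{t:low}{\rm (a)}. In particular, if $G$ is as in Theorem \ref{t:main} and $r\geqs4$, then $\Delta$ is empty if and only if {\rm (i)} or {\rm (iv)} holds.
\end{corol}

Together with Theorems \ref{t:sl} and \ref{t:low} and \cite[Theorem 7]{BGG1}, this proves the result for $r\geqs5$ that is announced without proof in \cite[Corollary 6]{BGG2}.

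For exceptional groups, Theorem \ref{t:crit} reduces the problem to computing the dimensions of fixed point spaces. We do not tabulate the answer for general classes. However, the method gives the following result, whose second assertion was conjectured in \cite[Remark 3(e)]{B}.

\begin{theorem}\label{t:exc}
Let $G$ be exceptional, let $p$ be zero or good for $G$, and let the $C_i$ be unipotent. Then whether $\Delta$ is empty depends only on the type of $G$ and the Bala--Carter labels of the $C_i$. In particular, the classification in \cite[Theorem 1]{B} holds in good characteristic for unipotent classes of elements of any order.
\end{theorem}

\begin{remk}
The proofs in \cite{BGG2,Ger} use induction on the rank. We use instead the product map $X\to G$, whose differential is controlled by fixed vectors in the coadjoint module. That calculation is classical. It is familiar from work on the Deligne--Simpson problem, and Theorem \ref{t:main}(iii) is the analogue of a condition of Simpson \cite{Si} for $\GL_n(\mathbb{C})$. A version of (iii) with an error term is deduced from Scott's theorem in \cite[Corollary 3.20]{BGG2}. Proposition \ref{p:tau} is a general form of the dimension count applied to particular subgroups in \cite[Lemma 4.1]{BGG2} and \cite{B}.
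\end{remk}

We prove Theorem \ref{t:crit} in Section \ref{s:crit}. Section \ref{s:prel} collects the linear algebra needed for Theorem \ref{t:main}, which is proved in Sections \ref{s:red} and \ref{s:imp}. Theorem \ref{t:low} and Corollary \ref{c:r} are proved in Section \ref{s:low}, and Theorem \ref{t:exc} in Section \ref{s:exc}.

\section{Proof of Theorem \ref{t:crit}}\label{s:crit}

A closed subgroup $H$ of $G$ is \emph{reductive} if $H^0$ is reductive, and has \emph{maximal rank} if it contains a maximal torus of $G$. Let $X_H$ be the set of $y\in X$ such that $G(y)$ lies in a conjugate of $H$. For reductive $H$, an \emph{$H$-product} is a variety $Y=D_1\times\cdots\times D_r$ in which each $D_i$ is an $H^0$-class in $H$. We set
\[
\tau(H,Y)=\dim Y-\dim H.
\]
For $y\in H^r$, we write $\tau(H,y)$ for $\tau(H,Y)$, where $Y$ is the $H$-product containing $y$. Groups act on tuples by simultaneous conjugation.

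We need the following results, in which $H$ is any reductive subgroup of $G$.
\begin{itemize}
\item[(R1)] (Guralnick \cite{Gur}.) Each class of $G$ meets $H$ in finitely many $H^0$-classes. Since the closure of a class is a finite union of classes, $\bar X\cap H^r$ is a finite union of $H$-products.
\item[(R2)] (Lusztig \cite[1.26, Proposition 4.2]{Lu}.) Let $P=QL$ be a parabolic subgroup of $H^0$, with unipotent radical $Q$ and Levi factor $L$. Then $N_H(P)=Q\rtimes M$, where $M=N_H(P)\cap N_H(L)$ and $M^0=L$. If $D$ is an $H^0$-class in $H$ and $g\in M$, then $\dim(D\cap gQ)\leqs\frac12(\dim D-\dim g^L)$.
\item[(R3)] (Vinberg \cite{Vi}, Martin \cite{Ma}.) The natural morphism of affine quotients $H^r/\!/H\to G^r/\!/G$ is finite.
\item[(R4)] (Kempf \cite{Ke}.) Let a connected reductive group act on an affine variety, and suppose the orbit of $v$ is not closed. Then there is a cocharacter $\lambda$ such that $\lim_{t\to0}\lambda(t)v$ exists and lies outside the orbit. If the group is semisimple, then the stabilizer of $v$ lies in a proper parabolic subgroup.
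\end{itemize}

\subsection{Dimension estimates}

Let $H$ be any closed subgroup. By \cite[Proposition 1.14]{LLS} we have $\dim\,(G/H)^{g}=\dim G/H-\dim g^G+\dim(g^G\cap H)$, so \eqref{e:fix} is equivalent to
\begin{equation}\label{e:fix2}
\dim(X\cap H^r)-\dim H<\tau(G,X).
\end{equation}

\begin{lem}\label{l:dense}
Let $Y\subseteq X\cap H^r$ be irreducible and $H^0$-stable. If $G\cdot Y$ is dense in $X$, then $\dim Y-\dim H\geqs\tau(G,X)$. In particular, \eqref{e:fix} implies that $X_H$ is not dense in $X$.
\end{lem}

\begin{proof}
The nonempty fibers of $G\times Y\to X$ have dimension at least $\dim H$. If $X_H$ is dense, then $G\cdot Y$ is dense for some irreducible component $Y$ of $X\cap H^r$.
\end{proof}

\begin{lem}\label{l:levi}
Let $H,P,M$ be as in {\rm (R2)} and let $\rho:N_H(P)\to M$ be the projection. Let $Y$ be an $H$-product and let $Y'$ be an irreducible subvariety of $Y\cap N_H(P)^r$. Then there is an $M$-product $Z\subseteq\bar Y$ such that $\rho$ maps a dense open subset of $Y'$ into $Z$, and
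\[
2(\dim Y'-\dim P)\leqs\tau(H,Y)+\tau(M,Z).
\]
\end{lem}

\begin{proof}
Fix a maximal torus of $L$ and let $\lambda$ be the sum of the coroots of the roots in $Q$. Then $M$ centralizes $\lambda$, and $\rho(g)=\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$. Hence $\rho(Y')\subseteq\bar Y\cap M^r$, and $Z$ exists by (R1). By (R2) we have $\dim Y'\leqs\dim Z+\frac12(\dim Y-\dim Z)$. Finally, $2\dim P=\dim H+\dim M$.
\end{proof}

\begin{prop}\label{p:tau}
Suppose $\Delta$ is nonempty. If $H$ is a proper reductive subgroup of $G$ and $Y\subseteq\bar X$ is an $H$-product, then $\tau(H,Y)<\tau(G,X)$.
\end{prop}

\begin{proof}
We use induction on $\dim H$. First assume that for each $y\in Y$, the group $G(y)$ normalizes a proper parabolic subgroup of $H^0$. Then there are such a subgroup $P$ and an irreducible component $Y'$ of $Y\cap N_H(P)^r$ such that $H^0\cdot Y'$ is dense in $Y$. Since $Y'$ is $P$-stable, $\tau(H,Y)\leqs\dim Y'-\dim P$. Lemma \ref{l:levi} now gives $\tau(H,Y)\leqs\tau(M,Z)$, and induction applies to $M$.

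So we may assume that the set $Y_0$ of tuples in $Y$ that normalize no proper parabolic subgroup of $H^0$ is nonempty. It is open, since flag varieties are complete. We claim that each $y\in Y_0$ has a closed $H$-orbit in $H^r$. Let $\lambda$ be a cocharacter of $H^0$ such that $\lim_{t\to0}\lambda(t)\cdot y$ exists. Each $y_i$ normalizes the parabolic subgroup of $H^0$ defined by $\lambda$, so $\lambda$ is central in $H^0$. Then $t\mapsto\lambda(t)y_i\lambda(t)^{-1}y_i^{-1}$ is a cocharacter of $Z(H^0)$ that has a limit at $0$, so it is trivial. The claim follows from (R4).

Thus each fiber of $Y_0\to H^r/\!/H$ lies in one $H$-orbit. Let $\pi:G^r\to G^r/\!/G$ be the quotient map. By (R3), the set $\pi(\bar Y)$ is closed and has dimension at least $\tau(H,Y)$.

By the same claim, applied to $G$, each $x\in\Delta$ has a closed orbit. This orbit has dimension $\dim G$, so it cannot lie in the closure of another orbit, and hence $\pi^{-1}(\pi(x))=G\cdot x$. As $H\ne G$, it follows that $\pi(x)\notin\pi(\bar Y)$. So $\pi(\bar Y)$ is a proper closed subset of the irreducible variety $\pi(\bar X)$. Since $\Delta$ is dense, $\dim\pi(\bar X)=\dim X-\dim G$, and the result follows.
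\end{proof}

\subsection{The product map}

A closed subgroup containing a maximal torus $T$ is generated by $T$, the root subgroups that it contains and its intersection with $N_G(T)$. So there are only finitely many such subgroups, and they are unaffected by extending $k$. From now on we may therefore assume that $k$ is uncountable.

Let $\dd$ be the dual of the Lie algebra of the simply connected cover of $G$. The center acts trivially, so the abstract group $G$ acts on $\dd$. In the next two proofs we may assume that $G$ is simply connected, so $\dd=\g^*$ with $\g=\Lie(G)$. We use a Chevalley basis $e_\alpha,h_\alpha$. The $h_\alpha$ are nonzero and span $\Lie(T)$. By considering the action of the root subgroup $U_\alpha$ on $e_{-\alpha}$, we see that
\begin{equation}\label{e:root}
\xi(h_\alpha)=0\quad\text{if $\xi\in\dd$ is fixed by $T$ and $U_\alpha$.}
\end{equation}
In particular, $\dd^G=0$. The first step in the next proof follows Kac and Weisfeiler \cite{KW}.

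\begin{lem}\label{l:coad}
The stabilizer $G_\xi$ of a nonzero vector $\xi\in\dd$ is a proper subgroup that either lies in a proper parabolic subgroup or has maximal rank.
\end{lem}

\begin{proof}
Let $\mathfrak n^\perp\subseteq\dd$ be the annihilator of the positive root spaces. It is stable under a Borel subgroup, so $G\cdot\mathfrak n^\perp$ is closed. Choose $\xi_0\in\dd^T$ with $\xi_0(h_\alpha)\ne0$ for all $\alpha$. For positive roots $\alpha,\beta$ we have $(e_{-\alpha}\xi_0)(e_\beta)=\delta_{\alpha\beta}\,\xi_0(h_\alpha)$. Hence $G\times\mathfrak n^\perp\to\dd$ has surjective differential at $(1,\xi_0)$, and thus $G\cdot\mathfrak n^\perp=\dd$.

A regular cocharacter contracts $\mathfrak n^\perp$ onto $\dd^T$, so the closure of every orbit meets $\dd^T$. If the orbit of $\xi$ is closed, then $G_\xi$ therefore has maximal rank. Otherwise we apply (R4).
\end{proof}

\begin{lem}\label{l:prod}
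Suppose $\dd^{G(x)}=0$ for some $x\in X$. Then the product map $X\to G$ is dominant. Moreover, every nonempty open subset of $X$ contains a tuple $y$ such that $G(y)$ has maximal rank, $G(y)/G(y)^0$ is an elementary abelian $2$-group and $y_1\cdots y_r\in G(y)^0$.
\end{lem}

\begin{proof}
Write $x=(g_1,\ldots,g_r)$. After translation to the identity, the image of the differential of the product map at $x$ contains
\[
\sum_{i=1}^r\Ad(g_1\cdots g_{i-1})(1-\Ad g_i)\g.
\]
A linear form that vanishes on this space is fixed by $g_1$, then by $g_2$, and so on. So the differential is surjective and the map is dominant. The same holds for each of the finitely many maps obtained by reordering the factors and inverting some of them.

Outside a countable union of proper closed subvarieties, every element of $G$ generates a dense subgroup of a maximal torus. Since $k$ is uncountable, we can choose $y$ in the given open set so that all of the above products have this property. Then $G(y)$ has maximal rank and all of these products lie in $G(y)^0$. Comparing two products that begin with $y_i$ and $y_i^{-1}$, and two that begin with $y_iy_j$ and $y_jy_i$, we deduce that $y_i^2$ and $[y_i,y_j]$ lie in $G(y)^0$.
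\end{proof}

\begin{prop}\label{p:maxrank}
If $X_H$ is not dense in $X$ for any proper closed subgroup $H$ of maximal rank, then $\Delta$ is nonempty.
\end{prop}

\begin{proof}
There is a nonempty open subset $X_0$ of $X$ that misses all of these sets $X_H$. By Lemma \ref{l:coad}, $\dd^{G(x)}=0$ for $x\in X_0$. By Lemma \ref{l:prod}, $G(y)$ has maximal rank for some $y\in X_0$, and thus $G(y)=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Assume (i). By the Borel--Tits theorem, a maximal closed subgroup $H$ is reductive or parabolic. In the first case, \eqref{e:fix2} follows from (R1) and Proposition \ref{p:tau}. In the second, we apply Lemma \ref{l:levi} in $G$ to each irreducible component of $X\cap H^r$, and then Proposition \ref{p:tau} to the Levi factor. So (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Lemma \ref{l:dense} and Proposition \ref{p:maxrank}.

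If $\Delta$ is nonempty, then the product map is dominant by Lemma \ref{l:prod}. Since $\Delta$ is dense, some $y\in\Delta$ lies in a fiber of dimension $\dim X-\dim G$. The centralizer of $y_1\cdots y_r$ has dimension at least $\rk G$ and acts on this fiber, and the stabilizer of $y$ is finite. Hence $\dim X-\dim G\geqs\rk G$.
\end{proof}

\section{Preliminaries for Theorem \ref{t:main}}\label{s:prel}

Let $y=(y_1,\ldots,y_r)$ be a tuple acting on a vector space $M$. Write $[y_i,M]=(y_i-1)M$ and set
\[
f_y(M)=\sum_i\dim\,[y_i,M]-\dim M.
\]
This depends only on the conjugacy classes of the $y_i$. It is additive in $M$ and unchanged by duality. By intersecting fixed spaces, we get
\begin{equation}\label{e:f}
f_y(M)\geqs-\dim M^{\la y_1,\ldots,y_r\ra}.
\end{equation}

\begin{lem}\label{l:tan}
If $H\leqs G$ is reductive and $y\in H^r$, then $\tau(G,y)-\tau(H,y)\geqs f_y(\g/\mathfrak h)$, where $\g=\Lie(G)$ and $\mathfrak h=\Lie(H)$.
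\end{lem}

\begin{proof}
The $C_G(y_i)$-orbit of the base point of $G/H$ is fixed pointwise by $y_i$. Taking tangent spaces gives $\dim C_G(y_i)-\dim C_H(y_i)\leqs\dim\,(\g/\mathfrak h)^{y_i}$. Now sum over $i$.
\end{proof}

\subsection{Linear groups}

Let $W$ be a space of dimension $a$ and let $w\in\GL(W)$. For $\lambda\in k^\times$ and $j\geqs1$, let $\s_{\lambda,j}(w)$ be the number of Jordan blocks of $w$ with eigenvalue $\lambda$ and size at least $j$. These numbers form a vector $\s(w)$ whose entries sum to $a$. The number of nonzero entries is the degree of the minimal polynomial. With respect to the standard inner product, the space of maps intertwining $w$ and $w'$ has dimension $\la\s(w),\s(w')\ra$. We define
\begin{align*}
\kappa(w)&=a^2-|\s(w)|^2=\dim w^{\GL(W)},\\
s(w)&=a-\max_{\lambda,j}\s_{\lambda,j}(w),\qquad t(w)=\min\{s(w),a/2\}.
\end{align*}
So $\kappa(w)$ is even and $s(w)$ is the codimension of a largest eigenspace. Let $o_\pm(w)$ be the number of Jordan blocks of odd size with eigenvalue $\pm1$, with $o_-(w)=0$ if $p=2$, and put $o=o_++o_-$.

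We have $|\s|^2\leqs a(a-s)$ and $|\s|^2\leqs(a-s)^2+s^2$, and therefore
\begin{equation}\label{e:kappa}
\kappa\geqs as+t(a-2t).
\end{equation}
We will also use the following bound, for integers $t$ with $1\leqs t<a/2$:
\begin{equation}\label{e:small}
t(a-2t)\geqs a-2\ \text{ if $a$ is even},\qquad t(a-2t)\geqs\tfrac12(a-1)\ \text{ if $a$ is odd}.
\end{equation}

Call a tuple $w\in\GL(W)^r$ \emph{admissible} if $\sum_is(w_i)\geqs a$ and its nonscalar entries do not consist of exactly two quadratic elements. An irreducible tuple satisfies $\sum_is(w_i)\geqs a$ if $a\geqs2$, and it is admissible if $a\geqs3$ (see \cite[Lemma 3.13]{BGG2}).

\begin{lem}\label{l:adm}
Let $w$ be admissible, with $a\geqs3$. Then $\sum_i\kappa(w_i)\geqs a^2+a-2$, and $f_w(M)\geqs0$ for every $\GL(W)$-stable space $M$ of bilinear forms on $W$ or $W^*$.
\end{lem}

\begin{proof}
By Theorem \ref{t:sl}, we may replace the $w_i$ by conjugates so that, after scaling, they generate a dense subgroup of $\SL(W)$. The first claim follows from Theorem \ref{t:crit}. The second follows from \eqref{e:f}, since $\SL(W)$ fixes no nonzero bilinear form.
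\end{proof}

\begin{lem}\label{l:sum}
Let $w$ be admissible and suppose $W=W_1\oplus W_2$, with each $W_j$ nonzero and invariant. Then $f_w(\Hom(W_1,W_2))>0$.
\end{lem}

\begin{proof}
Put $a_j=\dim W_j$. Fix $i$ and write $\s=\s(w_i)=\alpha+\beta$, according to the decomposition. Sum over the indices $c$ with $\s_c\ne0$. The Cauchy--Schwarz inequality gives
\[
\la\alpha,\beta\ra\leqs(a-s(w_i))\sum_c\frac{\alpha_c\beta_c}{\s_c}=(a-s(w_i))\Big(a_1-\sum_c\frac{\alpha_c^2}{\s_c}\Big)\leqs(a-s(w_i))\frac{a_1a_2}{a}.
\]
Thus $\dim\,[w_i,\Hom(W_1,W_2)]\geqs a_1a_2s(w_i)/a$. If equality holds, then $\alpha$ is proportional to $\s$ and all nonzero entries of $\s$ are equal. In that case $s(w_i)=a(1-1/\nu_i)$, where $\nu_i$ is the degree of the minimal polynomial. So $f_w(\Hom(W_1,W_2))\geqs0$, with equality only if $\sum_i(1-1/\nu_i)=1$. The latter means that exactly two $w_i$ are nonscalar and both are quadratic.
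\end{proof}

\subsection{Bilinear forms}

Let $\Alt(W)$ be the space of alternating forms on $W$. For $w\in\GL(W)$, write $\s=\s(w)$ and $\s^*=\s(w^{-1})$.

\begin{lem}\label{l:forms}
The following bounds hold.
\begin{itemize}
\item[{\rm (i)}] $\dim\Alt(W)^w\leqs\frac12(\la\s,\s^*\ra-o(w))$.
\item[{\rm (ii)}] The bilinear forms $\gamma$ on $W$ with $\gamma(u,v)=\gamma(wv,u)$ for all $u,v$ form a space of dimension at most $\frac12(|\s|^2+o_+(w)-o_-(w))$.
\end{itemize}
\end{lem}

\begin{proof}
In both cases the forms $\gamma$ are $w$-invariant. Write $W=\bigoplus W_i$ as a sum of Jordan blocks. Then $\gamma$ is determined by its restrictions to the spaces $W_i\times W_j$ with $i\leqs j$. The invariant pairings with $i<j$ contribute at most $\frac12(\la\s,\s^*\ra-a')$ dimensions, where $a'$ is the total size of the blocks with eigenvalue $\pm1$. A block with any other eigenvalue has no nonzero invariant form.

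Consider a block of size $b$ with eigenvalue $\pm1$ and generator $v$, and put $c_j=\gamma(v,w^jv)$. The restriction of $\gamma$ to the block is determined by any $b$ consecutive values $c_j$. In (i) we have $c_0=0$ and $c_{-j}=-c_j$, which leaves at most $\lfloor b/2\rfloor$ parameters. In (ii) we have $c_j=c_{-1-j}$, which leaves at most $\lceil b/2\rceil$, namely $c_0,\ldots,c_{\lceil b/2\rceil-1}$.

Finally, suppose in (ii) that $p\ne2$, $b$ is odd and the eigenvalue is $-1$. Then $(w+1)^b=0$ gives $\sum_{i}\binom bi c_{i-(b+1)/2}=0$. This is a relation among the parameters in which $c_{(b-1)/2}$ has coefficient $2$, so only $\lfloor b/2\rfloor$ remain. Both bounds follow, since $\la\s,\s^*\ra\leqs|\s|^2$.
\end{proof}

\begin{lem}\label{l:alt}
Let $w\in\GL(W)^r$ be irreducible, with $a\geqs5$ and $f_w(\Alt(W))\leqs0$. Then exactly two $w_i$ are nonscalar, $\sum_is(w_i)=a$ and $\sum_i\kappa(w_i)=a^2+a-2$.
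\end{lem}

\begin{proof}
Write $\kappa_i,s_i,t_i$ for the invariants of $w_i$. By Lemma \ref{l:forms}(i),
\[
2\dim\,[w_i,\Alt(W)]\geqs\kappa_i-\theta_i,\quad\text{where }\ \theta_i=a-o(w_i)-\tfrac12|\s(w_i)-\s(w_i^{-1})|^2.
\]
We claim that $\theta_i\leqs2t_i$. This is clear if $s_i\geqs a/2$. Otherwise, let $\lambda$ be the eigenvalue with the largest eigenspace. If $\lambda=\pm1$, then at least $a-2s_i$ blocks with eigenvalue $\lambda$ have size $1$. If not, then $\s_{\lambda,1}-\s_{\lambda^{-1},1}\geqs a-2s_i$. The claim follows in both cases.

By Lemma \ref{l:adm}, $\sum_i\kappa_i=a^2+a+\delta$ for some even $\delta\geqs-2$. The hypothesis gives $\sum_i\theta_i\geqs2a+\delta$. Put $S=\sum_is_i\geqs a$ and $R=\sum_it_i(a-2t_i)$. By the claim and \eqref{e:kappa},
\begin{equation}\label{e:SR}
S\geqs\sum_it_i\geqs a+\delta/2,\qquad a(S-a)+R\leqs a+\delta.
\end{equation}
Hence $\delta(a-2)\leqs2a$, so $\delta\leqs2$ and $S\leqs a+1$.

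Suppose at least three $w_i$ are nonscalar, and call $i$ \emph{small} if $1\leqs s_i<a/2$. Since $S\leqs a+1$, there is at least one small index if $a$ is even, and at least two if $a$ is odd. So $R\geqs4$ by \eqref{e:small}, and \eqref{e:SR} forces $S=a$, $\delta\leqs0$ and $R\leqs a+\delta$. If $a$ is even, there are now two small indices and $R\geqs2a-4>a$. If $a$ is odd and there are three small indices, then $R\geqs\frac32(a-1)>a$. In the remaining case some $s_i$ exceeds $a/2$, so $\sum_it_i<a$, $\delta=-2$ and $R\geqs a-1>a+\delta$. Each case is impossible.

So exactly two entries, say $w_1$ and $w_2$, are nonscalar. Then $\sum_it_i\leqs a$ and $\delta\leqs0$. Suppose $\delta=0$. Then $\theta_1=\theta_2=a$, so $o(w_i)=0$ and $\s(w_i)=\s(w_i^{-1})$ for $i=1,2$. Hence the nonzero entries of $\s(w_i)$ occur in equal pairs $b_1,b_1,b_2,b_2,\ldots$, and
\[
\kappa_i-\tfrac12a^2=4\sum_{j<l}b_jb_l
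\]
is either $0$ or at least $2a-4$. This contradicts $\kappa_1+\kappa_2=a^2+a$, as $a\geqs5$. So $\delta=-2$, and \eqref{e:SR} gives $S=a$.
\end{proof}

\subsection{Classes in symplectic and orthogonal groups}

Let $G=\Sp(V)$ or $\SO(V)$, with $\dim V=n$ and $m=\rk G=\lfloor n/2\rfloor$. Put $\e=1$ in the symplectic case and $\e=-1$ in the orthogonal case. For any space $W$, let $\Form(W)$ be the space of symmetric bilinear forms on $W$ if $\e=1$, and $\Alt(W)$ if $\e=-1$. In every characteristic, the map $A\mapsto B(A\,\cdot,\cdot)$ identifies $\g=\Lie(G)$ with $\Form(V)$.

Let $x\in G$. If $p=2$, call an even integer $j$ \emph{anisotropic} for $x$ if $B((x-1)^{j-1}v,v)\ne0$ for some $v\in\ker(x-1)^j$. In this case, let $o'(x)$ be the number of Jordan blocks with eigenvalue $1$ whose size is even and not anisotropic (if $\e=1$), or even and anisotropic (if $\e=-1$). If $p\ne2$, put $o'(x)=0$. The standard formulas for centralizer dimensions (see \cite{He} and \cite[Theorems 3.1, 4.2]{LS}) can be written as
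\begin{equation}\label{e:dim}
2\dim x^G=\kappa(x)+\e\,\eta(x),\qquad\text{where }\ \eta(x)=n-o(x)-2o'(x).
\end{equation}
We have $0\leqs\eta(x)\leqs2t(x)$. Indeed, if $s(x)<n/2$ then the largest eigenspace belongs to an eigenvalue $\pm1$, and at least $n-2s(x)$ of its blocks have size $1$. Note also that $\eta(x)=0$ only if $x^2=1$, and that every class of $G$ has even dimension. If $G$ is orthogonal and $n$ is even, then no element of $G$ has $s(x)=1$, since reflections lie outside $\SO(V)$.

\begin{lem}\label{l:quad}
Let $q(T)=T^2-cT+1$ with $c\in k$; if $\e=1$, we also allow $q(T)=T^2-1$. If $x\in G$ and $\rank q(x)\leqs1$, then $2\dim x^G\leqs\dim G+\rk G$.
\end{lem}

\begin{proof}
Since $\dim x^G$ is an integer, it suffices to bound $2\dim x^G$ by $n^2/2+n$ if $\e=1$, and by $n^2/2$ if $\e=-1$. If $q(x)=0$, then $\kappa(x)\leqs n^2/2$ and this follows from \eqref{e:dim}.

Now suppose $q(x)$ has rank $1$. Then $\s(x)$ has two entries $\alpha\geqs\beta\geqs0$ corresponding to $\ker q(x)$, with $\alpha+\beta=n-1$, and one further entry equal to $1$. So with $\gamma=\alpha-\beta$ we have
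\[
\kappa(x)=\tfrac12n^2+n-\tfrac32-\tfrac12\gamma^2.
\]
If $B$ is alternating, then so is $B((x+x^{-1}-c)\,\cdot,\cdot)$, and this form has even rank. Hence $p\ne2$, and $q=T^2-1$ if $\e=1$.

If $\e=1$, then $x$ has one block of size $2$ and all the others have size $1$, with eigenvalues $\pm1$. So $\eta(x)=2$, and the bound follows as $\gamma\geqs1$. If $\e=-1$, then the roots of $q$ are either distinct and mutually inverse, so that $\gamma=0$, or they both equal $1$ or both equal $-1$. In each case $o(x)\leqs\gamma+1$, and thus $\kappa(x)-\eta(x)\leqs\frac12n^2-\frac12(\gamma-1)^2$.
\end{proof}

\section{Proof of Theorem \ref{t:main}: Reducible subgroups}\label{s:red}

We first show that each of the conditions (i)--(v) in Theorem \ref{t:main} forces $\Delta$ to be empty.

In (i), every tuple in $X$ has a common eigenvector. For (ii) and (iv), see \cite[Lemmas 3.13, 3.38]{BGG2}. For (iii), we apply Theorem \ref{t:crit}.

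Now consider (v). If $p=2$ and $x$ interchanges the summands of a decomposition $V=V_1\perp V_2$, then for $v=v_1+v_2\in\ker(x^2-1)$ we have
\begin{equation}\label{e:swap}
B(xv,v)=B(xv_1,v_2)+B(v_2,xv_1)=0.
\end{equation}
So $2$ is not anisotropic for $x$. It follows that, in any characteristic, a symplectic involution interchanging $V_1$ and $V_2$ is conjugate to $\iota_m$. By \eqref{e:dim}, the classes of $\iota_s$, of $\zeta$ and of a transvection have dimensions $s(n-s)$, $m^2+2m$ and $2m$. Hence $\tau(G,X)=m$ in each row of Table \ref{tab}.

For the first two rows, take $H=\Sp(V_1)\wr S_2$. If $x\in H\setminus H^0$, then its $H^0$-class has dimension $\dim\Sp(V_1)+\dim(x^2|_{V_1})^{\Sp(V_1)}$, and the transvections in $\Sp(V_1)$ form a class of dimension $m$. So there is an $H$-product $Y\subseteq X$ with $\tau(H,Y)=m$. For the last two rows, take $H=\GL_m(k)$. Then $\iota_{2a}$ lies in an $H$-class of dimension $2a(m-a)$, and again $\tau(H,Y)=m$. In every case $\Delta$ is empty by Proposition \ref{p:tau}.

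The rest of this section and the next are devoted to the converse. Put $s_i=s(x_i)=n-d_i$. Then (i) fails if and only if $\sum_is_i\geqs n$, and (i) and (ii) both fail if and only if the tuples in $X$ are admissible.

\begin{lem}\label{l:easy}
Let $G=\Sp_n(k)$ with $n\geqs4$, or $G=\SO_n(k)$ with $n\geqs5$. Assume $\sum_is_i\geqs n$, and let $H$ be the stabilizer of a proper nonzero subspace $W$ of $V$. Then $X_H$ is not dense in each of the following cases:
\begin{itemize}
\item[{\rm (a)}] $\dim W=1$, and $W$ is nonsingular if $G$ is orthogonal.
\item[{\rm (b)}] Condition {\rm (ii)} fails, and $W$ is a singular $1$-space or is nondegenerate.
\end{itemize}
\end{lem}

\begin{proof}
In (a), the orbit of $W$ is open in $\mathbb P(V)$. It has dimension $n-1$, and the fixed points of $x_i$ have codimension at least $s_i$. So \eqref{e:fix} holds and Lemma \ref{l:dense} applies.

Next let $G$ be orthogonal and let $W$ be a singular $1$-space, so the orbit is a quadric of dimension $n-2$. Let $c_i\geqs1$ be the codimension of the fixed points of $x_i$. Then $c_i\geqs s_i$, unless $x_i$ has a totally singular eigenspace of dimension $d_i$, in which case $c_i=s_i-1\geqs n/2-1$. So $\sum_ic_i>n-2$, unless $r=2$ and both $x_i$ have a totally singular eigenspace of dimension $n/2$. But then both are quadratic.

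Finally, let $W$ be nondegenerate. Then $H$ is reductive and $\g/\mathfrak h\cong\Hom(W,W^\perp)$. By Lemmas \ref{l:tan} and \ref{l:sum}, $\tau(H,y)<\tau(G,X)$ for all $y\in X\cap H^r$. Now apply (R1) and Lemma \ref{l:dense}.
\end{proof}

We include $\SO_8(k)$ in the following hypothesis, with a view to Theorem \ref{t:low}.

\begin{hyp}\label{h}
$G=\Sp_n(k)$ with $n\geqs6$, or $G=\SO_n(k)$ with $n\geqs7$, and none of the conditions (i)--(v) in Theorem \ref{t:main} holds. If $G=\SO_8(k)$, then (i) and (ii) also fail on both half-spin modules, for lifts of the $x_i$ to $\Spin_8(k)$.
\end{hyp}

Under this hypothesis $\tau(G,X)\geqs m$. If $G=\SO_8(k)$, then triality takes the stabilizer of a totally singular $4$-space to the stabilizer of a singular $1$-space. It takes the stabilizer of a pair of complementary totally singular $4$-spaces to the stabilizer of a nondegenerate $2$-space. So Lemma \ref{l:easy}, applied to the half-spin modules, shows that $X_H$ is not dense for these subgroups $H$, and we may ignore them below.

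\begin{prop}\label{p:red}
Under Hypothesis \ref{h}, $G(x)$ is irreducible on $V$ for all $x$ in a nonempty open subset of $X$.
\end{prop}

\begin{proof}
A minimal invariant subspace is nondegenerate, totally singular or $1$-dimensional. In view of Lemma \ref{l:easy}, suppose that $X_P$ is dense, where $P$ is the stabilizer of a totally singular subspace $W$ of dimension $a\geqs2$. Choose $a$ minimal. Write
\[
V=W\oplus U\oplus W^*,\qquad L=\GL(W)\times G_U,
\]
where $U$ is nondegenerate of dimension $u=n-2a$, and $G_U$ is $\Sp(U)$ or $\SO(U)$.

Let $Y'$ be a component of $X\cap P^r$ with $G\cdot Y'$ dense. By the minimality of $a$, a general tuple in $Y'$ is irreducible on $W$. So Lemmas \ref{l:dense} and \ref{l:levi} provide $y\in\bar X\cap L^r$, with $y_i=(w_i,z_i)$, such that $w$ is irreducible on $W$ and
\begin{equation}\label{e:tauL}
\tau(L,y)\geqs\tau(G,X)\geqs m.
\end{equation}
Put $A=\tau(G,X)-\tau(G,y)$. This is a nonnegative even integer, and $A=0$ only if $y\in X$. From $\g\cong\Form(V)$ we see that $\g/\Lie(L)$ is the direct sum of $\Hom(W,U)$, its dual, $\Form(W)$ and $\Form(W^*)$. Put $F=f_y(\Hom(W,U))$. Then \eqref{e:tauL} and Lemma \ref{l:tan} give
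\begin{equation}\label{e:key}
A+2F+f_w(\Form(W))+f_w(\Form(W^*))\leqs0.
\end{equation}
Since $\la\s(w_i),\s(z_i)\ra\leqs(a-s(w_i))u$, we have
\begin{equation}\label{e:F}
F\geqs u\Big(\sum_is(w_i)-a\Big)\geqs0.
\end{equation}
If $u>0$ and $A=0$, then Lemma \ref{l:sum}, applied to $V=(W\oplus W^*)\oplus U$, gives $F>0$. Therefore
\begin{equation}\label{e:two}
A+2F\geqs2\quad\text{whenever } u>0.
\end{equation}

\medskip\noindent\emph{Case 1. $u>0$ and $a\geqs3$.}

By Lemma \ref{l:adm}, the last two terms in \eqref{e:key} are nonnegative. This contradicts \eqref{e:two}.

\medskip\noindent\emph{Case 2. $a=2$.}

Here $u\geqs2$. By \eqref{e:f} and Schur's lemma, each of the last two terms in \eqref{e:key} is at least $-1$. By \eqref{e:two}, both equal $-1$ and $F\leqs1$. In particular, $w$ preserves a nonzero form in $\Form(W)$, which must be nondegenerate.

By \eqref{e:F}, exactly two $w_i$ are nonscalar, say $w_1$ and $w_2$. Let $q_1,q_2$ be their characteristic polynomials, and let $w_i$ be the scalar $c_i$ for $i\geqs3$. The invariant form ensures that $q_1$ and $q_2$ have the shape required in Lemma \ref{l:quad}. Now
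\[
F=\rank q_1(z_1)+\rank q_2(z_2)+2\sum_{i\geqs3}\rank(z_i-c_i).
\]
So $z_i$ is scalar for $i\geqs3$, and Lemma \ref{l:quad} applies to $z_1,z_2\in G_U$. Therefore
\[
\tau(L,y)=(2+2-4)+\dim z_1^{G_U}+\dim z_2^{G_U}-\dim G_U\leqs\rk G_U=m-2,
\]
contrary to \eqref{e:tauL}.

\medskip\noindent\emph{Case 3. $u=0$ and $G$ is orthogonal.}

Here $a=m$, and we may assume $m\geqs5$. Since $\Alt(W^*)$ is dual to $\Alt(W)$, \eqref{e:key} gives $f_w(\Alt(W))\leqs0$. By Lemma \ref{l:alt}, $\tau(L,y)=\sum_i\kappa(w_i)-m^2=m-2$, contrary to \eqref{e:tauL}.

\medskip\noindent\emph{Case 4. $u=0$ and $G$ is symplectic.}

Here $a=m\geqs3$. Put $K=\sum_i\kappa(w_i)$, so $\tau(L,y)=K-m^2$ and $K\geqs m^2+m$. Since $\s(y_i)=\s(w_i)+\s(w_i^{-1})$, we have $\kappa(y_i)\geqs4\kappa(w_i)$. So \eqref{e:dim} gives
\[
K-m^2\geqs\tau(G,X)\geqs A+2K+\tfrac12\sum_i\eta(y_i)-(2m^2+m).
\]
It follows that $K=m^2+m$, $A=0$ and $\eta(y_i)=0$ for all $i$. Thus $y\in X$ and each $w_i$ is a nonscalar involution.

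Put $a_i=s(w_i)\leqs m/2$, so $\kappa(w_i)=2a_i(m-a_i)$ and $\sum_ia_i\geqs m$. The equation $K=m^2+m$ becomes
\[
m\Big(\sum_ia_i-m\Big)+\sum_ia_i(m-2a_i)=m.
\]
If $\sum_ia_i=m+1$, then every $a_i$ equals $m/2$ and $(r-2)m=2$, which is impossible. So $\sum_ia_i=m$ and $\sum_ia_i(m-2a_i)=m$, which forces $r\geqs3$.

If $p=2$, then $\sum_i(n-e_i)=2\sum_ia_i=n$ and (iv) holds. So $p\ne2$, and $x_i$ is conjugate to $\pm\iota_{2a_i}$. If $m$ is odd, then \eqref{e:small} gives $\frac32(m-1)\leqs m$, so $m=3$ and $(a_i)=(1,1,1)$. If $m$ is even, then at least two $a_i$ are less than $m/2$, so $2(m-2)\leqs m$. Hence $m=4$ and $(a_i)=(1,1,2)$, up to ordering. Both cases are in Table \ref{tab}, so (v) holds. This is the final contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:main}: Imprimitive subgroups}\label{s:imp}

Consider a decomposition $V=V_1\oplus V_2$ with $\dim V_1=\dim V_2=m$. We say that it has \emph{type I} if both summands are totally singular, and \emph{type II} if $V_2=V_1^\perp$. Its stabilizer $H$ in $G$ is reductive. An element of $H$ is \emph{swapping} if it interchanges $V_1$ and $V_2$.

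\begin{prop}\label{p:imp}
Assume Hypothesis \ref{h}. Let $H$ be the stabilizer of a decomposition of type I or II, and let $Y\subseteq X$ be an $H$-product with $G\cdot Y$ dense in $X$. Then exactly one factor of $Y$ consists of swapping elements, and either $G$ is symplectic or $p\ne2$.
\end{prop}

\begin{proof}
By Proposition \ref{p:red}, we can choose $y\in Y$ with $G(y)$ irreducible on $V$. Order the entries so that $y_1,\ldots,y_\ell$ are the swapping ones, and note that $\ell\geqs1$. Put $M=\g/\mathfrak h$. By Lemmas \ref{l:dense} and \ref{l:tan},
\begin{equation}\label{e:M}
f_y(M)\leqs0.
\end{equation}
We must rule out $\ell\geqs2$, and also $\ell=1$ when $G$ is orthogonal and $p=2$.

\medskip\noindent\emph{Case 1. The decomposition has type I.}

Here $M=M_1\oplus M_2$ with $M_j=\Form(V_j)$. A swapping element interchanges $M_1$ and $M_2$, so
\[
f_y(M)=(\ell-2)\dim M_1+\sum_{i\leqs\ell}\dim\,[y_i^2,M_1]+\sum_{i>\ell}\big(\dim\,[y_i,M_1]+\dim\,[y_i,M_2]\big).
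\]
Suppose $\ell\geqs2$. Then \eqref{e:M} forces $\ell=2$ and all the other terms vanish. Since $m\geqs3$, an element preserving $V_1$ and $V_2$ and acting trivially on $M_1$ is $\pm I_n$. So $r=2$ and $y_i^2=\pm I_n$, and (ii) holds.

Now suppose $\ell=1$ and $G$ is orthogonal. We may assume $m\geqs5$. Let $w$ be the tuple formed by the restrictions to $V_1$ of $y_1^2$ and of $y_i$ and $y_1^{-1}y_iy_1$ for $i\geqs2$. These elements generate the stabilizer of $V_1$ in $\la y_1,\ldots,y_r\ra$, so $w$ is irreducible. Moreover, $f_w(\Alt(V_1))=f_y(M)\leqs0$.

The restrictions of $y_i$ and $y_1^{-1}y_iy_1$ to $V_1$ are dual, so they have the same values of $s$ and $\kappa$. By Lemma \ref{l:alt}, the two nonscalar entries of $w$ form such a pair, with $s=m/2$ and $\kappa=\frac12m^2+\frac12(m-2)$. But if $s=m/2$, then $\kappa-\frac12m^2$ is either $0$ or at least $m-2$. This is a contradiction.

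\medskip\noindent\emph{Case 2. The decomposition has type II.}

Here $m\geqs4$ and $M$ is the space of pairings $\beta:V_1\times V_2\to k$. For $i\leqs\ell$, let $h_i$ be the restriction of $\e y_i^2$ to $V_1$, which is an isometry of $V_1$. Put $\gamma(u,v)=\beta(u,y_iv)$ for $u,v\in V_1$. Extending $\beta$ to an element of $\Form(V)$, we see that if $y_i$ fixes $\beta$, then
\[
\gamma(u,v)=\beta(y_iu,y_i^2v)=\e\beta(y_i^2v,y_iu)=\gamma(h_iv,u).
\]
So Lemma \ref{l:forms}(ii) gives
\begin{equation}\label{e:eh}
\dim\,[y_i,M]\geqs\tfrac12m(m-1)+b(h_i),\qquad b(h):=\tfrac12\big(\kappa(h)+m-o_+(h)+o_-(h)\big).
\end{equation}

Clearly $b(1)=0$. Suppose $h\ne1$. Then $m-o_+(h)+o_-(h)$ is even and positive. If $h=-1$, then $b(h)=m$. If $h$ is nonscalar, then \eqref{e:kappa} gives $\kappa(h)\geqs2m-2$, with equality only if $s(h)=1$. In that case $h$ or $-h$ has a fixed hyperplane, and if $h$ does not, then $o_-(h)\geqs m-2$ and $o_+(h)\leqs1$. Thus
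\[
b(h)\geqs m\ \text{ for } h\ne1,\ \text{ with equality only if $h=-1$ or $\rank(h-1)=1$.}
\]

For $i>\ell$, let $\alpha_i$ and $\alpha_i'$ be the vectors $\s$ for the restrictions of $y_i$ to $V_1$ and $V_2$. Then
\begin{equation}\label{e:nonswap}
\dim\,[y_i,M]=m^2-\la\alpha_i,\alpha_i'\ra\geqs\tfrac14\kappa(y_i).
\end{equation}
If both restrictions are nonscalar, then $|\alpha_i|^2$ and $|\alpha_i'|^2$ are at most $(m-1)^2+1$, so $\dim\,[y_i,M]\geqs2m-2$. If one of them is the scalar $c=\pm1$, then $\dim\,[y_i,M]=m\rank(y_i-c)$. Thus $\dim\,[y_i,M]\geqs m$, with equality only if $\rank(y_i-c)=1$ for some $c=\pm1$.

\medskip\noindent\emph{Case 2.1. $\ell\geqs2$.}

Since $\frac32m(m-1)>m^2$, \eqref{e:M} and \eqref{e:eh} force $\ell=2$ and
\[
b(h_1)+b(h_2)+\sum_{i\geqs3}\dim\,[y_i,M]\leqs m.
\]
If $r=2$ and $h_1,h_2$ are scalars, then (ii) holds. So up to ordering, one of the following holds:
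\begin{itemize}
\item[(a)] $r=3$, $h_1=h_2=1$ and $\rank(y_3-c)=1$ for some $c=\pm1$.
\item[(b)] $r=2$, $h_1=1$ and $\rank(h_2-1)=1$.
\end{itemize}
If $G$ is symplectic, these are the first two rows of Table \ref{tab}, so (v) holds. If $G$ is orthogonal, then (a) is impossible since $s(y_3)\ne1$. In (b), if $p\ne2$ then $\det y_2=\det h_2=-1$. If $p=2$, then $m$ is even and $y_2-1$ has odd rank $m+1$. In both cases $y_2\notin\SO(V)$, a contradiction.

\medskip\noindent\emph{Case 2.2. $\ell=1$, $G$ is orthogonal and $p=2$.}

Here $m$ is even. Write $h=h_1$. The $\la y_1\ra$-module $V$ is induced from the $\la y_1^2\ra$-module $V_1$, so $|\s(y_1)|^2=2|\s(h)|^2$ and $\kappa(y_1)=2m^2+2\kappa(h)$. Thus \eqref{e:eh} reads $\dim\,[y_1,M]\geqs\frac14\kappa(y_1)-\frac12o(h)$. With \eqref{e:M} and \eqref{e:nonswap}, this gives
\[
\sum_i\kappa(y_i)\leqs n^2+2o(h).
\]
By Lemma \ref{l:adm}, the left side is at least $n^2+n-2$. If $h\ne1$, then $o(h)\leqs m-2$, which is a contradiction. So $h=1$ and $\sum_i\kappa(y_i)\leqs n^2+n$.

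Now $y_1$ is an involution with $s_1=m$ and $\kappa(y_1)=n^2/2$, and $\eta(y_1)=n$ by \eqref{e:swap}. Since (iii) fails, $\sum_i(\kappa(y_i)-\eta(y_i))\geqs n^2$. It follows that $\eta(y_i)=0$ for $i\geqs2$, and that $\sum_{i\geqs2}\kappa(y_i)=n^2/2+n$. So each $y_i$ is an involution in $\SO(V)$. Hence $s_i$ is even, $s_i\leqs m$ and
\[
\sum_{i\geqs2}\big(ns_i+s_i(n-2s_i)\big)=nm+n.
\]
As $\sum_{i\geqs2}s_i$ is even and at least $m$, it equals $m$, and $\sum_{i\geqs2}s_i(n-2s_i)=n$. But the last sum is $0$ if $r=2$, and it is at least $4(n-4)>n$ if $r\geqs3$. This completes the proof.
\end{proof}

\begin{lem}\label{l:two}
Let $K\leqs G$ be a closed subgroup of maximal rank that is irreducible on $V$. Suppose $K$ permutes the summands of a nontrivial direct sum decomposition of $V$, inducing an elementary abelian $2$-group on them. Then $K$ stabilizes a decomposition of type I or II.
\end{lem}

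\begin{proof}
The stabilizer of a summand lies in a subgroup $K_0$ of index $2$, which has two orbits on the summands. This gives $V=V_1\oplus V_2$, where the $V_j$ are irreducible for $K_0$ and are interchanged by $K$. Now $K_0$ contains a maximal torus $T$ of $G$, whose weights on $V$ are distinct. So $V_1$ and $V_2$ are the only proper nonzero $K_0$-submodules, and $V_1^\perp$ is one of them. If $V_1^\perp=V_1$, then each $V_j$ is spanned by mutually orthogonal weight vectors. These are singular because $n$ is even, so the decomposition has type I.
\end{proof}

The next result completes the proof of Theorem \ref{t:main}.

\begin{prop}\label{p:final}
Under Hypothesis \ref{h}, $\Delta$ is nonempty.
\end{prop}

\begin{proof}
We use Propositions \ref{p:red} and \ref{p:imp}, (R1) and \cite[Lemma 3.38(i)]{BGG2}. The last of these says that $X_H$ is not dense for $H=\OO_n(k)<\Sp_n(k)$ if $p=2$ and (iv) fails. Together they provide a nonempty open subset $X_0$ of $X$ such that each $x\in X_0$ has the following properties:
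\begin{itemize}
\item[(a)] $G(x)$ is irreducible on $V$.
\item[(b)] If $G$ is symplectic and $p=2$, then $G(x)$ lies in no conjugate of $\OO_n(k)$.
\item[(c)] If $G(x)$ stabilizes a decomposition of type I or II, then exactly one entry of $x$ is swapping, and either $G$ is symplectic or $p\ne2$.
\end{itemize}

We claim that $\dd^{G(x)}=0$ for $x\in X_0$. If $p\ne2$, then $\dd\cong\g$ and this follows from (a) and Schur's lemma. If $G$ is symplectic and $p=2$, then $\dd$ is the space of quadratic forms on $V$. By (a), a nonzero invariant quadratic form polarizes to a nonzero multiple of $B$, and (b) excludes this.

Now let $G$ be orthogonal with $p=2$, and suppose $G(x)$ fixes $\xi\ne0$. By (a) and Lemma \ref{l:coad}, $K=G_\xi$ contains a maximal torus $T$. Identify the coroot lattice with the root lattice, which is generated by the differences of the weights of $T$ on $V$. Then $\xi$ induces a nonzero additive map from this lattice to $k$, with $\xi(\alpha)=\xi(h_\alpha)$ for each root $\alpha$. Fix a weight $\mu_0$ of $V$. For $c\in k$, let $V_c$ be the sum of the weight spaces whose weights $\mu$ satisfy $\xi(\mu-\mu_0)=c$. At least two $V_c$ are nonzero.

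By \eqref{e:root}, the root subgroups contained in $K$ preserve each $V_c$. If $g\in N_K(T)$, then $\xi(g\mu-g\mu_0)=\xi(\mu-\mu_0)$, so $g$ maps $V_c$ to $V_{c+\xi(g\mu_0-\mu_0)}$. Thus $K$ permutes the nonzero $V_c$ through a group of translations of $k$, which is an elementary abelian $2$-group. Now Lemma \ref{l:two} contradicts (c). This proves the claim.

By Lemma \ref{l:prod}, there is $y\in X_0$ such that $K=G(y)$ has maximal rank, $K/K^0$ is an elementary abelian $2$-group and $y_1\cdots y_r\in K^0$. Suppose $K^0$ is reducible on $V$. Its irreducible submodules are pairwise nonisomorphic, so Lemma \ref{l:two} shows that $K$ stabilizes a decomposition of type I or II. Since $y_1\cdots y_r\in K^0$, the number of swapping entries is even, contrary to (c).

So $K^0$ is a connected irreducible subgroup of maximal rank. The only proper subgroup of this kind is $\SO_n(k)<\Sp_n(k)$ with $p=2$ (see the proof of \cite[Corollary 3.11]{BGG2}). Its normalizer is $\OO_n(k)$, so (b) gives $K=G$.
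\end{proof}

\section{Proofs of Theorem \ref{t:low} and Corollary \ref{c:r}}\label{s:low}

\begin{proof}[Proof of Theorem \ref{t:low}]
Each stated condition forces $\Delta$ to be empty, as in Section \ref{s:red}. The converse in (a) is Proposition \ref{p:final}. For the converse in (b), we apply Proposition \ref{p:maxrank}. Let $H$ be a proper closed subgroup of maximal rank.

Suppose $p\ne2$, so $G/Z(G)=\SO(V')$. If $H$ were irreducible on $V'$, then the $H^0$-summand containing the zero weight space would be $H$-invariant. Then $H^0$ would be irreducible, which is impossible. So $H$ fixes a singular $1$-space, a totally singular $2$-space or a proper nondegenerate subspace of $V'$. In the second case, $H$ fixes a $1$-space of $V$. Since $\dim V'$ is odd, (ii) implies (i) for $V'$. So Lemma \ref{l:easy}, applied to $V$ and $V'$, shows that $X_H$ is not dense.

If $p=2$, then $H$ lies in a maximal parabolic subgroup, in $\OO_4(k)$ or in $\Sp_2(k)\wr S_2$. A graph automorphism interchanges the two classes of maximal parabolic subgroups, and also the other two classes. So it suffices to apply Lemma \ref{l:easy}(a) and \cite[Lemma 3.38(i)]{BGG2} to $V$ and $V'$.
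\end{proof}

\begin{proof}[Proof of Corollary \ref{c:r}]
Let $r\geqs3$ and $S=\sum_is_i\geqs n$. We must show that (iii) fails. Both $\dim X$ and $\dim G+m$ are even, so it suffices to prove that $2\dim X>2(\dim G+m)-4$. Put $t_i=t(x_i)$ and $\varphi_i=2\dim C_i-ns_i$, so that $2\dim X=nS+\sum_i\varphi_i$.

Suppose $G$ is symplectic. We need $2\dim X\geqs n^2+2n-3$. By \eqref{e:kappa} and \eqref{e:dim}, $\varphi_i\geqs t_i(n-2t_i)+\eta(x_i)\geqs0$. If $s_i<m$, then $\varphi_i\geqs n-2$, with equality only if $s_i=m-1$, because a transvection has $\eta=2$. The case $S\geqs n+2$ is clear. If $S=n+1$, then some $s_i$ is less than $m$, which suffices. If $S=n$, then at least two $s_i$ are less than $m$, so $\sum_i\varphi_i\geqs2n-4$. Equality would force these two to equal $m-1$. The remaining $s_i$ would then sum to $2<m$, giving a further positive $\varphi_i$. So $\sum_i\varphi_i\geqs2n-3$.

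Suppose $G$ is orthogonal. We need $2\dim X\geqs n^2-3$ if $n$ is even, and $2\dim X\geqs n^2-4$ if $n$ is odd. Here $\varphi_i\geqs t_i(n-2t_i-2)$, and $s_i\geqs2$ if $n$ is even. Call $i$ \emph{large} if $s_i\geqs(n-1)/2$. For large $i$ we have $\varphi_i\geqs-n$ and $2\dim C_i\geqs n^2/2-n$. For the other indices we have $\varphi_i\geqs0$ and $2\dim C_i\geqs2s_i(n-s_i-1)$.

The bound is immediate if there are no large indices, or at least three. If there are exactly two, then another class contributes at least $2n-4$ to $2\dim X$, and at least $4n-12$ if $n$ is even. This suffices. If there is exactly one, we may assume $S=n$, and there are at least two other indices. If $n$ is odd, each of them has $\varphi_i\geqs(n-3)/2$. If $n$ is even, each has $2\leqs s_i\leqs m-2$ and hence $\varphi_i\geqs n-4$. In both cases $\sum_i\varphi_i\geqs-3$, as required.
\end{proof}

\section{Proof of Theorem \ref{t:exc}}\label{s:exc}

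Let $G$ be exceptional, let $p$ be zero or good, and let the $C_i$ be unipotent. Let $\mathcal H$ consist of the proper Levi subgroups of $G$, together with the semisimple subgroups of maximal rank that are maximal among proper closed connected subgroups.

\begin{prop}\label{p:exc}
$\Delta$ is nonempty if and only if $\tau(H,Y)<\tau(G,X)$ for every $H\in\mathcal H$ and every $H$-product $Y\subseteq\bar X$.
\end{prop}

\begin{proof}
The condition is necessary by Proposition \ref{p:tau}, so assume that it holds. By Lemmas \ref{l:dense} and \ref{l:levi}, there is a nonempty open subset $X_0$ of $X$ such that, for $x\in X_0$, the group $G(x)$ lies in no proper parabolic subgroup and in no member of $\mathcal H$.

Since $p$ is good, $\dd\cong\g$, and the centralizer of a nonzero semisimple element of $\g$ is a proper Levi subgroup \cite[Lemma 3.23]{BGG2}. So Lemma \ref{l:coad} gives $\dd^{G(x)}=0$ for $x\in X_0$. By Lemma \ref{l:prod}, there is $y\in X_0$ such that $G(y)$ has maximal rank and $G(y)/G(y)^0$ is a $2$-group. As the $y_i$ are unipotent and $p\ne2$, the group $G(y)$ is connected. If it were proper, it would lie in a maximal connected subgroup, which is parabolic or belongs to $\mathcal H$. So $G(y)=G$.
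\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exc}]
The members of $\mathcal H$ are described by subsystems of the root system, independently of $p$, and $p$ is good for each of them. All the classes occurring in Proposition \ref{p:exc} are unipotent. In good characteristic, the Bala--Carter labels of the unipotent classes, their dimensions and their closure order are the same as in characteristic zero \cite{Pr,Sp}.

The $G$-class containing a given unipotent class of $H\in\mathcal H$ is also independent of $p$. For Levi subgroups this is immediate from the labels. For the other members of $\mathcal H$ it is recorded in \cite{Law}. It also follows from the fact that cocharacters associated to a nilpotent element in $H$ are associated to it in $G$ \cite{FR}.

So the criterion in Proposition \ref{p:exc} depends only on the labels. Finally, \cite[Theorem 1]{B} covers all unipotent classes when $p$ is at least the Coxeter number, so its conclusion holds in every good characteristic.
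\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Aschbacher and G.M. Seitz, \emph{Involutions in Chevalley groups over fields of even order}, Nagoya Math. J. \textbf{63} (1976), 1--91.

\bibitem{B} T.C. Burness, \emph{On the topological generation of exceptional groups by unipotent elements}, Transform. Groups; arXiv:2206.10150.

\bibitem{BGG1} T.C. Burness, S. Gerhardt and R.M. Guralnick, \emph{Topological generation of exceptional algebraic groups}, Adv. Math. \textbf{369} (2020), 107177.

\bibitem{BGG2} T.C. Burness, S. Gerhardt and R.M. Guralnick, \emph{Topological generation of simple algebraic groups}, J. Eur. Math. Soc. \textbf{27} (2025), 2865--2951; arXiv:2108.06592.

\bibitem{FR} R. Fowler and G. R\"ohrle, \emph{On cocharacters associated to nilpotent elements of reductive groups}, Nagoya Math. J. \textbf{190} (2008), 105--128.

\bibitem{Ger} S. Gerhardt, \emph{Topological generation of special linear groups}, J. Algebra \textbf{569} (2021), 511--543.

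\bibitem{Gur} R.M. Guralnick, \emph{Intersections of conjugacy classes and subgroups of algebraic groups}, Proc. Amer. Math. Soc. \textbf{135} (2007), 689--693.

\bibitem{He} W.H. Hesselink, \emph{Nilpotency in classical groups over a field of characteristic $2$}, Math. Z. \textbf{166} (1979), 165--181.

\bibitem{KW} V. Kac and B. Weisfeiler, \emph{Coadjoint action of a semi-simple algebraic group and the center of the enveloping algebra in characteristic $p$}, Indag. Math. \textbf{38} (1976), 136--151.

\bibitem{Ke} G.R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{Law} R. Lawther, \emph{Unipotent classes in maximal subgroups of exceptional algebraic groups}, J. Algebra \textbf{322} (2009), 270--293.

\bibitem{LLS} R. Lawther, M.W. Liebeck and G.M. Seitz, \emph{Fixed point spaces in actions of exceptional algebraic groups}, Pacific J. Math. \textbf{205} (2002), 339--391.

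\bibitem{LS} M.W. Liebeck and G.M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Math. Surveys Monogr., vol. 180, Amer. Math. Soc., 2012.

\bibitem{Lu} G. Lusztig, \emph{Character sheaves on disconnected groups, I}, Represent. Theory \textbf{7} (2003), 374--403.

\bibitem{Ma} B.M.S. Martin, \emph{Reductive subgroups of reductive groups in nonzero characteristic}, J. Algebra \textbf{262} (2003), 265--286.

\bibitem{Pr} A. Premet, \emph{Nilpotent orbits in good characteristic and the Kempf--Rousseau theory}, J. Algebra \textbf{260} (2003), 338--366.

\bibitem{Si} C.T. Simpson, \emph{Products of matrices}, Canad. Math. Soc. Conf. Proc. \textbf{12} (1992), 157--185.

\bibitem{Sp} N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math., vol. 946, Springer-Verlag, 1982.

\bibitem{Vi} E.B. Vinberg, \emph{On invariants of a set of matrices}, J. Lie Theory \textbf{6} (1996), 249--269.

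\end{thebibliography}
\end{document}
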